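# Escaping the Winner-Take-All Dilemma: The Second Best in Large Societies

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine what a large society can achieve without money when preferences are private and correlated. There are finitely many alternatives and types, and types are drawn from an unknown distribution with an arbitrary prior. We characterize the limit outcomes of exactly Bayesian incentive compatible mechanisms and give a formula for second-best welfare. Under mild conditions, the winner-take-all equilibrium is Pareto dominated by an *equilibrium* of another mechanism. The remaining loss relative to the first best is bounded away from zero for smooth priors, but vanishes for generic priors. In the Pólya urn model, the two regimes meet exactly at Impartial Anonymous Culture.

## 1 Introduction

A vote records which alternative a group prefers, but it is a poor record of how much the group cares. A group that is asked for the strength of its preference has an incentive to exaggerate. In the US Electoral College, for instance, a state with a narrow majority typically casts its weight as if it were unanimous.

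Kikuchi and Koriyama (2022) show that this behavior creates a Prisoner's Dilemma. In weighted voting between two alternatives, the winner-take-all rule is a dominant strategy, yet all groups would gain if they could be bound to other rules. Kikuchi and Koriyama (2023) show that no mechanism removes the inefficiency completely: for any number of alternatives and any full-support density of preferences, only dictatorships are both efficient and Bayesian incentive compatible. They leave open the problem of finding the second-best mechanism and its welfare loss.

This problem determines how serious the dilemma is. The impossibility of exact efficiency is consistent with a negligible loss. It is also consistent with winner-take-all voting being the best that a society can do.

This paper solves the problem for large societies with finitely many types. Groups belong to finitely many observable classes, and their types are independent conditional on an unknown distribution. The prior over that distribution is unrestricted. By de Finetti's theorem, the model covers every infinite population that is exchangeable within classes.

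The main result (Theorem 1) characterizes the outcomes attainable in the limit, and hence the entire second-best frontier. A single group typically gains at most order $1/n$ by lying, so it might seem that incentives can be provided for free. But the only available reward is the public decision, and it must provide incentives to all groups at once. We show that a combination of misreports constrains the society only if the derivative of the prior in the corresponding direction is a finite measure. The optimal outcome maximizes a virtual welfare, equal to true welfare minus the density of one such measure.

Three consequences follow.

First, improving on winner-take-all voting does not require binding the groups (Theorem 2). If the prior has a positive density, an incentive compatible mechanism gives *every* group a payoff higher by a constant. With three or more alternatives, the same holds for every strict winner-take-all equilibrium of plurality voting.

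Second, if the prior is smooth, the dilemma survives every change of mechanism (Theorem 3). All equilibria of all mechanisms are dominated, for every class, by a margin that does not shrink as the society grows.

Third, for a generic prior the dilemma disappears in the limit (Theorem 4). Every outcome, including the first best, is attainable. The same is true under Impartial Anonymous Culture, where any anonymous voting rule becomes exactly incentive compatible after a change on an event of probability $O(1/n)$.

### 1.1 Literature Review

With two alternatives and independent types, Azrieli and Kim (2014) characterize the second best by weighted majority rules. Schmitz and Tröger (2012) prove the optimality of majority rule in symmetric independent environments and show that correlation *can* overturn it. Theorem 2 shows that, in a large society, it is overturned by every prior with a positive density. With more alternatives, Börgers and Postl (2009) and Kim (2017) study the use of cardinal information, and Ehlers et al. (2020) give conditions under which it cannot be used. Bhargava et al. (2015) study ordinal incentive compatibility under positive correlation.

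The closest possibility result is due to Gerardi et al. (2009). They elicit information from many experts without transfers by slightly distorting the decision, in the spirit of Crémer and McLean (1988). Theorem 4(i), on atomic priors, is essentially their insight. Theorems 1 and 3 show how it can fail when the state is continuous. Jackson and Sonnenschein (2007) approach efficiency by linking many decisions, whereas we consider a single one.

Kattwinkel and Winter (2024) and Best et al. (2025) find optimal mechanisms without transfers for agents who share a bias. Their mechanisms are non-monotone, as is the one in our Example 1. Kattwinkel et al. (2022) solve a problem with two opposed agents by means of a virtual objective.

Our tools are classical. Virtual utilities built from incentive multipliers go back to Myerson (1984), and the dual role of undetectable deviations is emphasized by Rahman (2012). The notion of differentiability that emerges is Skorokhod's (see Bogachev, 2010). Lemma 1(ii) is a form of the Bernstein–Pólya theorem on positive polynomials.

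## 2 The Model

We describe preferences (Section 2.1), social choice functions (Section 2.2), and winner-take-all voting (Section 2.3).

### 2.1 Groups and Types

The society chooses from a set $A$ of $m\ge2$ alternatives. There are finitely many classes $c$. In the society of size $n$, class $c$ contains $n_c=r_cn$ groups, where $r_c$ is a fixed positive integer. A group may be a state, a party, or a single voter.

Each group $i$ in class $c$ privately observes its type $\Theta_i$ in a finite set $T_c$, with $|T_c|\ge2$. These sets are disjoint, and their union is $T$. Type $k$ has a payoff vector $u_k\in\mathbb R^A$, normalized so that $\sum_a u_k(a)=0$. When $A=\{+1,-1\}$, we have $u_k=(\theta_k,-\theta_k)$, where $\theta_k$ can be read as the vote margin in the group.

The *state* $p=(p_k)_{k\in T}$ belongs to $P=\prod_c\Delta(T_c)$ and is drawn from a Borel probability measure $\mu$, the *prior*. Nobody observes the state. Given $p$, types are independent, and a group in class $c$ has type $k\in T_c$ with probability $p_k$. Interiors, boundaries and densities on $P$ refer to its affine hull.

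Theorems 1 and 4 require no further assumption. The other results use the following.

**Assumption 1.**

(i) No type is indifferent between two alternatives.

(ii) Each class contains an *intensity pair*: types $k,l$ with $u_l=\kappa u_k$ for some $\kappa>1$.

(iii) There are two alternatives, each of which is the favorite of some type in every class.

**Assumption 2.** The prior has a density $f$ that is bounded away from zero on compact subsets of the interior of $P$.

With two alternatives, Assumption 1 says that margins are nonzero, and that each class has margins of both signs and two different margins of the same sign.

### 2.2 Social Choice Functions

A *social choice function* (SCF) $d$ maps type profiles to lotteries in $\Delta(A)$. It is *anonymous* if it is invariant under permutations within classes.

Let $M$ be the set of *misreports*, that is, ordered pairs $(k,l)$ of distinct types in the same class. For a group $i$ in that class, the gain from the misreport is

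$$
\Gamma_i^{kl}(d)=\mathbb E\Big[1_{\{\Theta_i=k\}}\,u_k\cdot\big(d(l,\Theta_{-i})-d(k,\Theta_{-i})\big)\Big].
$$

The SCF is *Bayesian incentive compatible* (BIC) if all these gains are nonpositive. By the revelation principle, BIC SCFs represent all equilibria of all mechanisms.

An *outcome function* is a measurable map $x:P\to\Delta(A)$. An SCF $d$ induces the outcome function $g_d(p)=\mathbb E[d(\Theta)\mid p]$.

**Definition 1.** An outcome function $x$ is *attainable* if there are BIC SCFs $d_n$, one for each size $n$, such that $g_{d_n}\to x$ in $L^1(\mu)$. The set of attainable outcome functions is $X$.

Incentive compatibility is thus required to hold exactly at every finite size.

Let $\pi_c(d)$ be the average ex ante payoff in class $c$. If $d$ is anonymous, this is the payoff of each group in the class. For an outcome function, put

$$
\pi_c(x)=\int v^c\cdot x\,d\mu,\qquad v^c(p)=\sum_{k\in T_c}p_ku_k .
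$$

The class average of the vectors $u_{\Theta_i}$ has conditional mean $v^c(p)$ and conditional variance $O(1/n)$. Hence, uniformly in $d$,

$$
\pi_c(d)=\pi_c(g_d)+O(n^{-1/2}). \tag{1}
$$

For welfare weights $\lambda=(\lambda_c)\ge0$, we write $v^\lambda=\sum_c\lambda_cv^c$.

**Remark 1.** *Continuous margins.* With two alternatives, divide $[-1,0]$ and $[0,1]$ into finitely many intervals. Let the type select an interval, and draw the margin uniformly and independently within it. If $\mu$ gives positive mass to the interior of $P$, the margins have a full-support joint density, as in Kikuchi and Koriyama (2022).

Margins in one interval share their beliefs and their preferences over lotteries. So a BIC SCF on intervals, with $\theta_k$ the midpoint, is BIC on margins. Conversely, averaging a BIC SCF over the margins within the intervals preserves BIC and $g_d$. Since (1) still holds, all our results apply to these environments.

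### 2.3 Weighted Voting

Give each group in class $c$ a weight $w_c>0$. A *winner-take-all profile* is a map $\beta:T\to A$ with two properties:

- The two types of any intensity pair choose the same alternative.
- There are two alternatives, each of which is chosen by some type in every class.

A group of type $k$ casts its entire weight for $\beta(k)$. The alternative with the most weight wins, and ties are broken uniformly. We denote the resulting SCF by $d_n^\beta$.

The profile is *strict* if

$$
\limsup_{n\to\infty}\ n\,\Gamma_i^{kl}(d_n^\beta)<0\quad\text{whenever }(k,l)\in M\text{ and }\beta(k)\ne\beta(l).
$$

In words, casting the different ballot of another type causes a loss of order at least $1/n$. For a strict profile, $d_n^\beta$ is BIC for all large $n$.

## 3 The Second Best

### 3.1 The Main Result

Let $e_k$ be the unit vectors of $\mathbb R^T$, and let $D_{kl}$ be the derivative in the direction $e_l-e_k$. For a $C^1$ map $g:P\to\mathbb R^A$, define

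$$
I_{kl}(g)=\int p_k\,u_k\cdot D_{kl}g\;d\mu .
$$

A *deviation* is a vector $q\in\mathbb R_+^M$ of weights on misreports. It defines a functional $I_q=\sum q_{kl}I_{kl}$ and, for each alternative $a$, a vector field

$$
V_a^q(p)=\sum_{(k,l)\in M}q_{kl}\,u_k(a)\,p_k\,(e_l-e_k).
$$

This field describes how the misreports move the reported distribution, weighting each by the liar's stake in $a$. We have $\sum_aV_a^q=0$ and $I_q(g)=\sum_a\int V_a^q\cdot\nabla g_a\,d\mu$.

**Definition 2.** A deviation $q$ is *concealed* if there are finite signed measures $\sigma_a^q$ on $P$ such that

$$
\int V_a^q\cdot\nabla h\,d\mu=\int h\,d\sigma_a^q\qquad\text{for all }a\in A\text{ and all }C^1\text{ functions }h. \tag{2}
$$

By the Riesz representation theorem, $q$ is concealed if and only if the left side of (2) is bounded over $|h|\le1$. Informally, no bounded statistical test reacts to the deviation with arbitrarily high sensitivity. The zero deviation is always concealed.

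For a concealed $q$, take the Lebesgue decomposition

$$
\sigma_a^q=s_a^q\,\mu+\xi_a\,\rho,
$$

where $\rho$ is a finite positive measure singular to $\mu$. Put

$$
B(q)=\int\max_a(-\xi_a)\,d\rho .
$$

This number does not depend on the choice of $\rho$, and it is nonnegative because $\sum_a\xi_a=0$. It measures the incentives that can be supplied by decisions in states of prior probability zero.

**Theorem 1.** *For any prior and any payoffs, the following statements hold.*

*(i) An outcome function $x$ is attainable if and only if*

$$
\int s^q\cdot x\,d\mu\le B(q)\qquad\text{for every concealed }q. \tag{3}
$$

*(ii) For every bounded measurable $v:P\to\mathbb R^A$,*

$$
W(v):=\max_{x\in X}\int v\cdot x\,d\mu=\min_{q\text{ concealed}}\left\{\int\max_a\,(v_a-s_a^q)\,d\mu+B(q)\right\}. \tag{4}
$$

*(iii) If $x$ and $q$ attain the two sides of (4), then for $\mu$-almost every $p$, the lottery $x(p)$ is supported on the maximizers of the virtual welfare $v_a(p)-s_a^q(p)$.*

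Taking $v=v^\lambda$ and varying $\lambda$ gives the second-best frontier. The right side of (4) is a convex problem in at most $|M|$ variables, a number that does not grow with the society.

The proof rests on two lemmas, both proved in the Appendix. Let $\mathcal P$ be the set of polynomial maps $P\to\Delta(A)$, and let

$$
\mathcal G=\{g\in\mathcal P: I_{kl}(g)\le0\text{ for all }(k,l)\in M\}.
$$

**Lemma 1.** *(Reduction to polynomials)*

*(i) For every SCF $d$, we have $g_d\in\mathcal P$ and $I_{kl}(g_d)=\sum_i\Gamma_i^{kl}(d)$, where $i$ ranges over the class of $k$ and $l$.*

*(ii) If $g\in\mathcal P$ has strictly positive coordinates on $P$, then for all large $n$ there is an anonymous SCF $d$ with $g_d=g$.*

*(iii) $X$ is the closure of $\mathcal G$ in $L^1(\mu)$, and each of its elements is attained by anonymous SCFs.*

*(iv) For any finite measure on $P$, the set $\mathcal P$ is $L^1$-dense among outcome functions. Every $C^1$ outcome function is a uniform limit of elements of $\mathcal P$, together with its derivatives $D_{kl}$.*

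By part (iii), $X$ is a closed, bounded, convex subset of $L^2(\mu)$. It is therefore weakly compact, and the maximum defining $W(v)$ exists.

**Lemma 2.** *(Existence of multipliers) For every bounded measurable $v$, there is a concealed $q$ such that*

$$
\int v\cdot g\,d\mu-I_q(g)\le W(v)\qquad\text{for every }C^1\text{ outcome function }g. \tag{5}
$$

*Proof of Theorem 1.* Let $q$ be concealed. For $g\in\mathcal P$, equation (2) gives

$$
I_q(g)=\int s^q\cdot g\,d\mu+\int\xi\cdot g\,d\rho\ \ge\ \int s^q\cdot g\,d\mu-B(q). \tag{6}
$$

Thus every $g\in\mathcal G$ satisfies (3). By Lemma 1(iii) and dominated convergence, so does every $x\in X$. This proves necessity in (i).

*Parts (ii) and (iii).* Write $\Phi(q)$ for the expression in braces in (4). If $x$ satisfies (3), then for every concealed $q$,

$$
\int v\cdot x\,d\mu\le\int(v-s^q)\cdot x\,d\mu+B(q)\le\Phi(q). \tag{7}
$$

In particular, $W(v)\le\Phi(q)$.

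Now take $q$ from Lemma 2. By (5) and the equality in (6),

$$
\int(v-s^q)\cdot g\,d\mu+\int(-\xi)\cdot g\,d\rho\le W(v)\qquad\text{for all }g\in\mathcal P.
$$

Applying Lemma 1(iv) to the measure $\mu+\rho$ extends this inequality to all outcome functions. Since $\mu$ and $\rho$ are carried by disjoint sets, one outcome function maximizes both integrands. Hence $\Phi(q)\le W(v)$, which proves (ii). For optimal $x$ and $q$, both inequalities in (7) are equalities, which proves (iii).

*Sufficiency in (i).* Suppose that $x$ satisfies (3) but $x\notin X$. Since $X$ is closed and convex in $L^1(\mu)$, there is a bounded $v$ with $\int v\cdot x\,d\mu>W(v)$. This contradicts (7) at a minimizer of $\Phi$. ∎

### 3.2 An Example

**Example 1.** *An intense minority.* There are two alternatives and one class. Types $1,2,3$ have margins $\tfrac12,-\tfrac12,-1$. The state is

$$
p=\big(\tfrac35,\ \tfrac25(1-z),\ \tfrac25z\big),
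$$

where $z$ has density $6z(1-z)$ on $[0,1]$. So a known majority mildly prefers $+1$, and an unknown fraction $z$ of the minority opposes it intensely.

We identify a lottery with its mean in $[-1,1]$, and a vector $(y,-y)$ with $y$. The average payoff from $+1$ is then $v=(1-2z)/10$.

A concealed deviation puts no weight on misreports involving type 1. To see this, use $h=\varepsilon\tanh((p_1-\tfrac35)/\varepsilon)$ in (2). The right side tends to zero with $\varepsilon$, while the left side equals $-\sum q_{kl}|\theta_k|\int p_k\,d\mu$, summed over those misreports. Integration by parts shows that all combinations of the other two misreports are concealed, with $B(q)=0$ and

$$
s^q=q_{23}\,\frac{1-3z}{2z}+q_{32}\,\frac{3z-2}{1-z}.
$$

Let $t=(\sqrt7-1)/6$, so that $6t^2+2t=1$. Let $z_1<z_2$ be the roots of $z^2-(1-t)z+t^2$, and let $x$ choose $+1$ exactly on $[z_1,z_2]$. Since

$$
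z(1-z)^2-t^2(1+t)=(z-1-t)(z-z_1)(z-z_2),
$$

the function $z(1-z)^2$ has the same value at $z_1$ and $z_2$. Consequently $z^2(1-z)$ is larger at $z_2$, and

$$
\int s^q x\,d\mu=6q_{23}\big[z(1-z)^2\big]_{z_1}^{z_2}-12q_{32}\big[z^2(1-z)\big]_{z_1}^{z_2}\le0 .
$$

So $x$ is attainable. For $q_{23}=2t^2/5$ and $q_{32}=0$, the virtual welfare is

$$
v-s^q=-\frac{(z-z_1)(z-z_2)}{5z}.
$$

Equality therefore holds throughout (7), and $x$ is optimal.

| Outcome | Chooses $+1$ when | Payoff per group |
|---|---|---|
| Winner-take-all | always | 0 |
| Second best | $0.125\le z\le0.600$ | 0.0273 |
| First best | $z\le0.5$ | 0.0375 |

*Table 1: Limit payoffs in Example 1. The entries of the middle row are rounded.*

The second best recovers about 73% of the loss. The minority prevails when many of its members claim to care intensely, and also when very few do. A mild member considers the latter event relatively more likely than an intense member does, and this deters exaggeration.

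## 4 Consequences for the Dilemma

### 4.1 Pareto Dominance

**Theorem 2.** *Under Assumptions 1 and 2, the following statements hold.*

*(i) A winner-take-all profile in which every type chooses the better of two fixed alternatives is strict. In particular, the dominant-strategy profile for $m=2$ is strict.*

*(ii) For every strict winner-take-all profile $\beta$ there is $\delta>0$ such that, for all large $n$, some anonymous BIC SCF gives every group at least $\delta$ more than $d_n^\beta$ does.*

We need one property of the first best, proved in the Appendix. A *$(k,l)$-chord* is the intersection of $P$ with a line in the direction $e_l-e_k$.

**Lemma 3.** *Under Assumption 1, let $\lambda\ge0$ be nonzero, and let $(k,l)$ be an intensity pair in a class with $\lambda_c>0$. The maximizer of $v_a^\lambda(p)$ is unique for Lebesgue almost every $p$. If $x^\lambda$ selects a maximizer, then $u_k\cdot x^\lambda$ is a nondecreasing step function along every $(k,l)$-chord. For a set of chords of positive measure, it jumps at an interior point of $P$.*

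*Proof of Theorem 2.* Let $g_n$ be the outcome function induced by $d_n^\beta$, and put

$$
S_a(p)=\sum_c r_cw_c\sum_{k\in T_c:\ \beta(k)=a}p_k .
$$

If some type chooses $a$, then $S_a-S_{a'}$ is a nonconstant affine function for each $a'\ne a$, because that type's class also contains a type not choosing $a$. So the highest score is almost surely unique. Let $x^\beta$ select the alternative with the highest score. By the law of large numbers, $g_n\to x^\beta$ wherever that alternative is unique. By Lemma 1(i), strictness means that $\limsup_nI_{kl}(g_n)<0$ whenever $\beta(k)\ne\beta(l)$.

*Part (i).* Let the two alternatives be $a$ and $b$, and let $\beta(k)=a$ and $\beta(l)=b$. Changing a report from $k$ to $l$ can only move probability from $a$ to $b$. Hence $u_k\cdot D_{kl}g_n\le0$ on $P$.

Choose an interior point where $S_a=S_b$. Around it, take a compact cylinder in the interior of $P$, made of segments in the direction $e_l-e_k$, such that $a$ wins at the start of each segment and $b$ wins at the end. Along each segment, the total decrease of $u_k\cdot g_n$ tends to $u_k(a)-u_k(b)>0$. Since $p_kf$ is bounded away from zero on the cylinder, Fubini's theorem and Fatou's lemma give $\limsup_nI_{kl}(g_n)<0$.

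*Part (ii).* By (1) and Lemma 1(iii), it suffices to find $x\in X$ with $\pi_c(x)>\pi_c(x^\beta)$ for all $c$. Suppose that there is none. Since $x^\beta\in X$ and $X$ is convex, the separating hyperplane theorem gives a nonzero $\lambda\ge0$ such that $x^\beta$ attains $W(v)$ for $v=v^\lambda$. Lemma 2 then provides $q$ with

$$
-I_q(g)\le\int v\cdot(x^\beta-g)\,d\mu\qquad\text{for every }C^1\text{ outcome function }g. \tag{8}
$$

We derive a contradiction in three steps.

**Step 1.** *If $\beta(k)\ne\beta(l)$, then $q_{kl}=0$.*

Take $g=g_n$ in (8). The right side tends to zero. Pairs with $\beta(k)=\beta(l)$ contribute nothing to the left side, since $D_{kl}g_n=0$ for them. Strictness now gives the claim.

It follows that $g_n$ has zero derivative along every field $V_a^q$.

**Step 2.** *If $\beta(k)=\beta(l)$, then $q_{kl}=0$.*

Suppose $q_{kl}>0$. Let $a,b$ be two alternatives chosen in every class, named so that $u_k(a)<u_k(b)$. There is a state $z\in P$ such that:

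- $a$ is the unique winner at $z$;
- among the types in the class of $k$ that choose $\beta(k)$, type $k$ has positive mass and all others have zero mass.

To construct it, concentrate each class on one type that chooses $a$, using $k$ in its own class if $\beta(k)=a$. If $\beta(k)\ne a$, then move a small mass to $k$.

Let $Y=V_a^q-V_b^q$. We have $z_l=0$, so by Step 1 the $l$th coordinate of $Y(z)$ is

$$
Y_l(z)=q_{kl}\,\big(u_k(a)-u_k(b)\big)\,z_k<0 .
$$

For $0<\eta<1$, set $\varphi(p)=\eta^2-|p-z|^2-p_l$. Then $Y\cdot\nabla\varphi=-Y_l-2Y\cdot(p-z)$. Take $\eta$ so small that, throughout the ball $|p-z|\le\eta$ in $P$, alternative $a$ is the unique winner and $Y\cdot\nabla\varphi\ge\gamma$ for some $\gamma>0$.

For an integer $j\ge2$, let $\chi=\max(\varphi,0)^j$. This is a $C^1$ function from $P$ to $[0,1]$ that vanishes outside the ball, and

$$
Y\cdot\nabla\chi\ge j\gamma\chi .
$$

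Writing $\mathbf 1_a$ for the sure lottery on $a$, consider the outcome function

$$
g=g_n+\chi\,g_{n,a}\,(\mathbf 1_b-\mathbf 1_a).
$$

By Step 1, $-I_q(g)=\int g_{n,a}\,Y\cdot\nabla\chi\,d\mu$. On the ball, $g_{n,a}\to1$. Letting $n\to\infty$ in (8) therefore gives

$$
j\gamma\int\chi\,d\mu\le\int\chi\,(v_a-v_b)\,d\mu\le2\|v\|_\infty\int\chi\,d\mu .
$$

Since $\chi(z)>0$, Assumption 2 gives $\int\chi\,d\mu>0$. This is a contradiction for large $j$.

**Step 3.** *The case $q=0$ is impossible.*

If $q=0$, then (8) and Lemma 1(iv) show that $x^\beta$ maximizes $\int v^\lambda\cdot x\,d\mu$ over all outcome functions. So $x^\beta=x^\lambda$ almost everywhere. But $x^\beta$ is constant along almost every chord of an intensity pair, which contradicts Lemma 3. ∎

Step 2 identifies the source of the gain. In states where almost nobody reports the type that one is tempted to imitate, a concession by the winning side is cheap relative to the incentive it creates.

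**Remark 2.** *Strict incentives.* The dominating SCFs can be chosen so that truthful reporting is strictly optimal. Indeed, suppose that no $g\in\mathcal P$ had $I_{kl}(g)<0$ for all $(k,l)$. Separation would give a nonzero $q\ge0$ satisfying (8) with $v=0$, which Steps 1 and 2 exclude.

Now mix a dominating element of $\mathcal G$ with a little of such a $g$ and of the uniform lottery, and apply Lemma 1(ii). The incentive constraints become finitely many strict inequalities on moments of $\mu$. The same SCFs are therefore BIC for all priors in a weak neighborhood of $\mu$.

### 4.2 An Impossibility Theorem for Smooth Priors

Call a prior *smooth* if it has a continuous density $f$ on $P$ that vanishes on the boundary, is positive and $C^1$ in the interior, and has an integrable gradient. For such a prior, integration by parts along chords shows that every deviation is concealed, with

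$$
B(q)=0,\qquad s^q=-\sum_{(k,l)\in M}q_{kl}\,\frac{D_{kl}(p_kf)}{f}\,u_k . \tag{9}
$$

By Theorem 1, a second-best outcome chooses an alternative that maximizes

$$
v_a^\lambda(p)+\sum_{(k,l)\in M}q_{kl}\,\big(p_kD_{kl}\log f(p)-1\big)\,u_k(a),
$$

where $q\ge0$ minimizes the expectation of this maximum. The correction term always has a cost.

**Theorem 3.** *Under Assumption 1, suppose that the prior is smooth. There is $\delta>0$ such that, for all large $n$ and every BIC SCF $d$, some SCF $d'$ satisfies $\pi_c(d')\ge\pi_c(d)+\delta$ for every class $c$.*

*Proof.* Fix $\lambda$ in the unit simplex, and take $(k,l)$ and $x^\lambda$ from Lemma 3. Let $q$ put unit weight on $(k,l)$ and none elsewhere. By (9),

$$
\int s^q\cdot x^\lambda\,d\mu=-\int(u_k\cdot x^\lambda)\,D_{kl}(p_kf)\,dp .
$$

On almost every chord, $p_kf$ is absolutely continuous and vanishes at both ends. The contribution of the chord is thus the sum of the jumps of $u_k\cdot x^\lambda$, each multiplied by the value of $p_kf$ at the jump. By Lemma 3, the total is strictly positive. So $x^\lambda$ violates (3) and is not attainable.

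Since $x^\lambda$ is the almost everywhere unique unconstrained optimum, and $W(v^\lambda)$ is attained,

$$
L(\lambda):=\int\max_av_a^\lambda\,d\mu-W(v^\lambda)>0 .
$$

The function $L$ is Lipschitz, so $L\ge2\delta$ on the simplex for some $\delta>0$.

Let $d$ be BIC. Then $g_d\in\mathcal G\subset X$, and (1) gives $\lambda\cdot\pi(d)\le W(v^\lambda)+O(n^{-1/2})$. By Jensen's inequality, the SCF that maximizes realized $\lambda$-weighted payoffs obtains at least $\int\max_av_a^\lambda\,d\mu$. Hence, for large $n$ and uniformly in $d$,

$$
\min_\lambda\ \max_{d'}\ \lambda\cdot\big(\pi(d')-\pi(d)\big)\ge\delta .
$$

The minimax theorem supplies a single $d'$ that works for every $\lambda$, and hence for every class. ∎

For smooth priors, Theorems 2 and 3 together show that a better mechanism removes part of the winner-take-all loss, and that no mechanism removes all of it.

### 4.3 When the Dilemma Disappears

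The *Pólya urn prior* with parameter $\alpha>0$ has density proportional to $\prod_kp_k^{\alpha-1}$ (see Berg, 1985). The case $\alpha=1$ is Impartial Anonymous Culture, under which all vectors of type counts are equally likely. Independent uniform types arise as $\alpha\to\infty$.

**Theorem 4.** *Whatever the payoffs, every outcome function is attainable in each of the following cases.*

*(i) The prior is purely atomic.*

*(ii) The prior has a density in a certain dense $G_\delta$ subset of the probability densities on $P$, endowed with the $L^1$ distance.*

*(iii) The prior is a Pólya urn prior with $\alpha\le1$.*

The proof is in the Appendix. Smooth densities are also dense in $L^1$. Thus the limit loss depends on the regularity of the prior, and is not a continuous function of it.

For $\alpha>1$, the urn prior is smooth, and (9) becomes

$$
s^q=\sum_{(k,l)\in M}q_{kl}\Big(\alpha-(\alpha-1)\frac{p_k}{p_l}\Big)u_k .
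$$

Theorems 3 and 4 therefore give a sharp threshold.

**Corollary 1.** *Under Assumption 1 and a Pólya urn prior, let $\lambda\ge0$ be nonzero. The first-best outcome $x^\lambda$ is attainable if and only if $\alpha\le1$.*

At the threshold, the mechanism can be written down directly.

**Proposition 1.** *Assume Impartial Anonymous Culture and $n\ge|T|$. Let $d$ be any anonymous SCF, and let $\Omega$ be the set of profiles in which every type appears. Define $d'=d$ on $\Omega$, and let $d'$ equal the fixed lottery $\bar d=\mathbb E[d(\Theta)\mid\Theta\in\Omega]$ elsewhere. Then $d'$ is BIC for all payoffs, and $\mathbb P(\Theta\notin\Omega)=O(1/n)$.*

*Proof.* Let $N_k$ be the number of groups of type $k$. The probability of a profile is proportional to $\prod_kN_k!$. Put $H=d'-\bar d$, which has mean zero and vanishes outside $\Omega$.

A profile in $\Omega$ arises from $N_l$ profiles by changing one report from $k$ to $l$. Each of these has $(N_k+1)/N_l$ times its probability. Therefore

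$$
\sum_i\Gamma_i^{kl}(d')=u_k\cdot\Big(\mathbb E[(N_k+1)H]-\mathbb E[N_kH]\Big)=u_k\cdot\mathbb E[H]=0 .
$$

By anonymity, each term of the sum is zero. Finally, for $l\in T_c$ we have $\mathbb P(N_l=0)=(|T_c|-1)/(n_c+|T_c|-1)$. ∎

## 5 Concluding Remarks

We have characterized the second best of a large society without money, for any finite set of alternatives and any prior over the distribution of finitely many types. Aggregate uncertainty lets the society use information on intensity that winner-take-all voting discards. How much it can use depends on the derivatives of the prior.

The results have three limits. First, they concern limit payoffs per group. They do not identify the optimum at a fixed small size, or rank mechanisms whose payoffs differ by $o(1)$, as happens in the independent symmetric model of Kikuchi and Koriyama (2022). Second, continuous types are covered only in the form described in Remark 1, since Lemma 2 uses the finiteness of $M$. Third, as in the impossibility theorems that motivate the paper, truthful reporting is required to be an equilibrium, but it need not be unique or immune to coalitions. Bierbrauer and Hellwig (2016) show that robustness together with coalition-proofness leads back to voting.

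## Appendix

### A1 Proof of Lemma 1

(i) We have $g_d(p)=\sum_\theta d(\theta)\prod_ip_{\theta_i}$, where $\theta$ ranges over type profiles. This is a polynomial, and the product rule gives

$$
D_{kl}\,g_d(p)=\sum_i\mathbb E\big[d(l,\Theta_{-i})-d(k,\Theta_{-i})\mid p\big], \tag{10}
$$

where $i$ ranges over the class of $k$ and $l$. Take the inner product with $p_ku_k$, use conditional independence, and integrate.

(ii) Represent $g$ by polynomials whose sum is identically one, by defining the last coordinate as one minus the others. Let $N_k$ be the number of groups of type $k$, and let $\hat p_k=N_k/n_c$ for $k\in T_c$. Define $d$ by replacing each monomial $\prod_kp_k^{\nu_k}$ in $g$ with

$$
\frac{\prod_k(N_k)_{\nu_k}}{\prod_c(n_c)_{\nu(c)}},\qquad\text{where }\nu(c)=\sum_{k\in T_c}\nu_k\text{ and }(N)_j=N(N-1)\cdots(N-j+1).
$$

By the formula for multinomial factorial moments, this expression has conditional expectation $\prod_kp_k^{\nu_k}$. It also differs from $\prod_k\hat p_k^{\nu_k}$ by $O(1/n)$, uniformly over profiles.

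Hence $\mathbb E[d\mid p]=g(p)$, the coordinates of $d$ sum to one, and $d=g(\hat p)+O(1/n)$. The coordinates of $g$ are bounded away from zero on the compact set $P$, so $d$ takes values in $\Delta(A)$ for large $n$.

(iii) By (i), a BIC SCF induces an element of $\mathcal G$. So $X$ lies in the closure of $\mathcal G$.

Conversely, let $g^j\in\mathcal G$ converge to $x$. Constant maps belong to the convex set $\mathcal G$, so after mixing with the uniform lottery we may assume that each $g^j$ is strictly positive. By (ii), for each $j$ and all large $n$, an anonymous SCF induces $g^j$. It is BIC by (i), because anonymity makes $\Gamma_i^{kl}$ the same for all $i$ in a class. Let $j$ tend to infinity slowly with $n$, and use constant SCFs for the finitely many remaining sizes.

(iv) For a continuous outcome function $g$, the Bernstein polynomials $\mathbb E[g(\hat p)\mid p]$ belong to $\mathcal P$ and converge uniformly to $g$. If $g$ is $C^1$, then (10) and the mean value theorem show that their derivatives $D_{kl}$ converge uniformly to $D_{kl}g$.

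Continuous maps into $\mathbb R^A$ are dense in $L^1$ of any finite measure on $P$. Composing them with the Euclidean projection onto $\Delta(A)$ shows that continuous outcome functions are dense among all outcome functions. ∎

### A2 Proof of Lemma 2

We use the following form of the Kuhn–Tucker theorem (Rockafellar, 1970, Theorem 28.2). Consider the maximization of a linear function on a convex subset $Z$ of a Euclidean space, subject to finitely many linear inequalities. Suppose that the supremum is finite and that some feasible point lies in the relative interior of $Z$. Then there are nonnegative multipliers for which the supremum of the Lagrangian over $Z$ equals the constrained supremum.

Let

$$
Z=\Big\{\Big(\int v\cdot g\,d\mu,\ \big(I_{kl}(g)\big)_{(k,l)\in M}\Big):g\in\mathcal P\Big\}.
$$

We maximize the first coordinate, subject to the others being nonpositive. By Lemma 1(iii), the supremum is $W(v)$.

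Let $o$ be the constant uniform lottery. Its image in $Z$ is feasible, since $I_{kl}(o)=0$. For every $g\in\mathcal P$, the map $o-(g-o)/m$ also belongs to $\mathcal P$. So every segment in $Z$ ending at the image of $o$ can be extended beyond it within $Z$, which means that this image lies in the relative interior. The theorem gives $q\ge0$ such that (5) holds on $\mathcal P$. By Lemma 1(iv), it holds for all $C^1$ outcome functions.

It remains to show that $q$ is concealed. Let $h$ be $C^1$ with $|h|\le1$, and apply (5) to the outcome functions $g=o\pm(h/m)(\mathbf 1_a-o)$. Since $\sum_bV_b^q=0$, we have $I_q(g)=\pm\frac1m\int V_a^q\cdot\nabla h\,d\mu$. Therefore

$$
\Big|\int V_a^q\cdot\nabla h\,d\mu\Big|\le2m\|v\|_\infty .
$$

The Riesz representation theorem gives (2). ∎

### A3 Proof of Lemma 3

Along a $(k,l)$-chord,

$$
v_a^\lambda\big(p+t(e_l-e_k)\big)=v_a^\lambda(p)+t\,\lambda_c(\kappa-1)\,u_k(a).
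$$

By Assumption 1(i), these affine functions of $t$ have distinct slopes. So ties occur at only finitely many points of each chord, and they form a null set. The upper envelope is convex in $t$, and its slope is a positive multiple of $u_k\cdot x^\lambda$. This proves monotonicity.

By Assumption 1(iii), two vertices of $P$ have different unique maximizers, and so do two nearby interior points. The segment between these points contains an interior point $z$ at which the maximum is tied. Since the slopes are distinct, for small $t>0$ the points $z\pm t(e_l-e_k)$ are interior and have different unique maximizers. By continuity, the same holds when $z$ is replaced by any nearby point. All the corresponding chords have an interior jump. ∎

### A4 Proof of Theorem 4

For the urn prior with $\alpha=1$, let $g$ be a continuous outcome function and apply Proposition 1 to $d=g(\hat p)$. This shows that $g\in X$. Since $X$ is closed, it contains all outcome functions.

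In each remaining case, we show that every concealed $q$ has $V_a^q=0$ $\mu$-almost everywhere, for all $a$. Then $s^q=0$ and $B(q)=0$, so condition (3) is vacuous.

(i) Let $z$ be an atom, and let $\psi$ be a $C^1$ function with compact support. Use $h_\varepsilon(p)=\varepsilon\psi((p-z)/\varepsilon)$ in (2). The right side tends to zero. By dominated convergence, the left side tends to $\mu(\{z\})\,V_a^q(z)\cdot\nabla\psi(0)$. Since $\psi$ is arbitrary, $V_a^q(z)=0$.

(ii) Let $\mathcal V$ be the finite-dimensional space of affine vector fields on $P$ that are parallel to its affine hull, with any norm. It contains all the fields $V_a^q$. For an integer $N$, let $F_N$ be the set of densities $f$ for which some $V\in\mathcal V$ of norm one satisfies

$$
\Big|\int(V\cdot\nabla h)\,f\,dp\Big|\le N\|h\|_\infty\qquad\text{for all }C^1\text{ functions }h. \tag{11}
$$

By compactness of the unit sphere of $\mathcal V$, the set $F_N$ is closed in $L^1$. We claim that it has empty interior.

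Densities $f_0$ that are $C^\infty$ with compact support in the interior of $P$ are dense. Fix one of them and a number $\eta\in(0,1)$. Choose distinct interior points $z_1,\dots,z_J$ that affinely span $P$. Let $\psi_\varepsilon$ be a standard radial mollifier of radius $\varepsilon$, of the same dimension as $P$, and put

$$
f_\varepsilon=(1-\eta)f_0+\frac\eta J\sum_{j=1}^J\psi_\varepsilon(\cdot-z_j).
$$

For small $\varepsilon$, the bumps have disjoint supports in the interior, and $f_\varepsilon$ is a density within $2\eta$ of $f_0$. For $f_\varepsilon$, the smallest constant in (11) is $\int|\operatorname{div}(Vf_\varepsilon)|\,dp$.

For the bump at $z_j$, write

$$
\operatorname{div}(V\psi_\varepsilon)=V(z_j)\cdot\nabla\psi_\varepsilon+\big(V-V(z_j)\big)\cdot\nabla\psi_\varepsilon+\psi_\varepsilon\operatorname{div}V .
$$

The first term has $L^1$ norm $\gamma|V(z_j)|/\varepsilon$, where $\gamma>0$ depends only on the mollifier. The other two terms, and $\operatorname{div}(Vf_0)$, have $L^1$ norms bounded uniformly in $\varepsilon$ and in $V$ of norm one. Moreover, $\sum_j|V(z_j)|$ is a norm on $\mathcal V$, so it is bounded away from zero on the unit sphere.

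Thus $\int|\operatorname{div}(Vf_\varepsilon)|\,dp\to\infty$ uniformly on that sphere, and $f_\varepsilon\notin F_N$ for small $\varepsilon$. This proves the claim.

By Baire's theorem, the complement of $\bigcup_NF_N$ is a dense $G_\delta$ set. For a density in this set, (2) forces $V_a^q=0$.

(iii) Let $\alpha<1$, and fix a type $l$ and an alternative $a$. Let $z$ be a state with $z_l=0$ and all other coordinates positive. The $l$th coordinate of $V_a^q(z)$ is

$$
y=\sum_{k:\,(k,l)\in M}q_{kl}\,u_k(a)\,z_k .
$$

Suppose $y\ne0$. Take a $C^1$ function $\psi$ with values in $[0,1]$, equal to one near $z$, and supported where $(V_a^q)_l/y\ge\frac12$. For $h_\varepsilon=\psi\,e^{-p_l/\varepsilon}$, we have $|h_\varepsilon|\le1$ and

$$
\int V_a^q\cdot\nabla h_\varepsilon\,d\mu=-\frac1\varepsilon\int(V_a^q)_l\,\psi\,e^{-p_l/\varepsilon}\,d\mu+O(1).
$$

The set of states near $z$ with $p_l<\varepsilon$ has prior probability at least a constant times $\varepsilon^\alpha$. So the absolute value of the right side grows at least like $\varepsilon^{\alpha-1}$, contradicting (2).

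Hence $y=0$ for every such $z$, which implies $q_{kl}u_k(a)=0$ for all $k$. Since $l$ and $a$ were arbitrary, all the fields $V_a^q$ vanish. ∎
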